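\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\Gi}{G^{\rm int}}
\newcommand{\Fi}{F^{\rm int}}
\newcommand{\ds}{\slashed\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Rigidity of near-horizon geometry\\ from type IIB flux compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study smooth supersymmetric solutions of type IIB supergravity in which $AdS_2\times S^2$ is warped over a closed six-manifold. We allow two independent warping factors, a varying axio-dilaton and every flux compatible with the symmetry, and we assume no $G$-structure. We prove that exactly eight supercharges are preserved, that the ratio of the two radii is constant, and that the sphere is never smaller than $AdS_2$. For equal radii, the Bertotti--Robinson case, we determine all solutions. The warping and the axio-dilaton are then constant and the torsion vanishes. Either the internal space is Calabi--Yau and only the 5-form is present, or it is finitely covered by $T^2\times K3$ or $T^6$ and the fluxes are fixed by two orthonormal vectors in $\mathbb R^5$. Equal radii are automatic in the absence of purely internal 3-form and 5-form flux.
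\end{abstract}

\section{Introduction}

The standard string embedding of the Bertotti--Robinson geometry, $AdS_2\times S^2$ with equal radii, is type IIB theory on a Calabi--Yau (CY) threefold with RR 5-form flux. It describes the horizon of a black hole made of wrapped D3-branes \cite{FKS,OVV}. It is natural to ask which other internal spaces and fluxes produce the same four-dimensional (4d) geometry.

Loaiza-Brito and Vazquez-Mercado \cite{LV} posed this question in the presence of NS-NS flux. Taking the dilaton and the warping constant, they proposed a supersymmetric solution with NS-NS and RR 3-forms on a Ricci-flat manifold with $SU(3)$ structure and torsion. They left open the case of nonconstant warping and the classification of the internal geometry. They also observed that the Einstein equations allow either sign of the 4d scalar curvature.

Several related results are available. Hsu, Maloney and Tomasiello \cite{HMT} derived ten-dimensional (10d) attractor equations for general $\mathcal N=2$ compactifications. Their ansatz has a single warping factor, equal radii at the horizon, a prescribed projection on the spinors, and no NS-NS flux along the volume forms of $AdS_2$ or $S^2$. Solutions on $T^6$ with various fluxes appear in \cite{STWZ,Wulff,HST}, and products with unequal radii in \cite{BPS,Wulff}. Warped solutions with eight supercharges were constructed for particular internal geometries, mostly containing a $K3$ or $T^4$ factor \cite{CGK,CDGG,LMP,MR}. For general $AdS_2$ backgrounds, the local conditions for minimal supersymmetry are known \cite{BGP,LMP}. So are the possible superalgebras and the bound of 16 supercharges on closed internal spaces \cite{GGP}. As far as we know, it has not been determined which smooth compact solutions exist when the internal geometry and the fluxes are left arbitrary.

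We answer this question for the Bertotti--Robinson geometry and constrain the remaining cases. Consider a smooth source-free solution with Einstein-frame metric
\begin{equation}\label{metric}
ds^2=e^{2A(y)}ds^2(AdS_2)+e^{2B(y)}ds^2(S^2)+ds^2(M_6).
\end{equation}
The two-dimensional factors have unit radius and $M_6$ is connected. All fields are globally defined and invariant under $\mathfrak g=\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak{su}(2)$. Suppose that there is at least one Killing spinor. We prove the following.
\begin{enumerate}
\item[(A)] If $M_6$ is closed, there are exactly eight supercharges, and $\gamma=e^{2(A-B)}$ is a constant with $0<\gamma\le1$. In particular the 4d scalar curvature is never positive. If there is no purely internal 3-form or 5-form flux, then $\gamma=1$.
\item[(B)] If $M_6$ is closed and $\gamma=1$, the solution belongs to one of the two families (\ref{famI}) and (\ref{famII}). Conversely, every member of these families is a supersymmetric solution.
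\item[(C)] If $M_6$ is compact with a possible boundary on which $S^2$ collapses, and the superalgebra is $\mathfrak{su}(1,1|2)$ with the $\mathfrak{su}(2)$ acting on $S^2$, then the boundary is empty and (B) applies.
\end{enumerate}
The first family is the classical one, and toroidal solutions of the second kind are known \cite{STWZ,Wulff,HST}. What is new is (A), (C) and the completeness of the list. It follows that the configuration proposed in \cite{LV} is not supersymmetric on a closed manifold. A solution with only 3-form fluxes does exist, but it needs two internal directions and has no torsion.

The proof borrows some familiar tools: integration of the Einstein equations \cite{MN}, the expression of radii as spinor bilinears \cite{LLM,CGK}, and the maximum principle, which was applied to spinor norms in \cite{BGP}. We combine them with a flux-independent divergence identity, Eq.~(\ref{div}), and a spectral estimate that makes $A-B$ a subsolution of an elliptic equation near its maximum.

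Section 2 sets up the fluxes and the Einstein equations and presents the two families. Section 3 reduces the Killing spinor equations and proves (A)--(C). Section 4 contains our conclusions. Conventions and gamma-matrix computations are in the appendix.

\section{Warped flux compactification}

We use frame indices $i=0,1$ on $AdS_2$, $a=2,3$ on $S^2$ and $m=4,\dots,9$ on $M_6$, and set $\omega_1=e^0\wedge e^1$, $\omega_2=e^2\wedge e^3$. The field strengths are the axio-dilaton 1-form $P$, the complex 3-form $G=-e^{-\phi/2}H_3-ie^{\phi/2}F_3$ and the self-dual 5-form $F$. Invariance under $\mathfrak g$ means that $P$ is a form on $M_6$ and that
\begin{equation}\label{flux}
G=\omega_1\wedge u+\omega_2\wedge v+\Gi,\qquad F=(1+*)\,(\omega_1\wedge f+\Fi).
\end{equation}
Here $u,v$ are complex 1-forms, $\Gi$ is a complex 3-form, and $f,\Fi$ are real forms of degree 3 and 5, all on $M_6$.

\subsection{Einstein equations}

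In the conventions of \cite{GMSW}, the Einstein and axio-dilaton equations are
\begin{align}
R_{MN}&=2\re(P_M\bar P_N)+\tfrac14\,\iota_MF\cdot\iota_NF+\tfrac12\re(\iota_MG\cdot\iota_N\bar G)-\tfrac18\,g_{MN}\,G\cdot\bar G,\label{einstein}\\
D^MP_M&=-\tfrac14\,G\cdot G.\label{taueq}
\end{align}
Let $\Delta=\nabla^2+2\,\partial(A+B)\cdot\partial$ on $M_6$. For the metric (\ref{metric}),
\begin{equation}
R_{ij}=-(e^{-2A}+\Delta A)\,g_{ij},\qquad R_{ab}=(e^{-2B}-\Delta B)\,g_{ab}.
\end{equation}
Put $w=A-B$ and $\lambda_\pm=e^{-A}\pm e^{-B}$. The difference and the sum of the corresponding components of (\ref{einstein}) give
\begin{align}
2\Delta w&=|u|^2+|v|^2+|f|^2-\lambda_+^2-\lambda_-^2,\label{Ediff}\\
\Delta(A+B)&=-\lambda_+\lambda_-+\tfrac14\left(|u|^2-|v|^2+|\Gi|^2\right)+\tfrac12|\Fi|^2.\label{Esum}
\end{align}
Neither right-hand side has a definite sign, so the argument of \cite{MN} does not apply directly. Supersymmetry will supply the missing inequalities.

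\subsection{Examples}

In both families $e^A=e^B=L$ and the axio-dilaton are constant.

\medskip\noindent
{\bf Family I.} The holonomy of $M_6$ is contained in $SU(3)$. With $\Omega$ a parallel holomorphic volume form normalized by $|\re\Omega|^2=4$,
\begin{equation}\label{famI}
G=0,\qquad F=\frac1L(1+*)(\omega_1\wedge\re\Omega).
\end{equation}
This is the solution of \cite{FKS,OVV}.

\medskip\noindent
{\bf Family II.} The holonomy of $M_6$ is contained in $SU(2)$. Let $e^4,e^5$ be parallel orthonormal 1-forms. Let $J_1,J_2,J_3$ be a parallel hyperk\"ahler triple on the orthogonal 4-plane $N$, so that $J_\alpha\cdot J_\beta=2\delta_{\alpha\beta}$. Orient $M_6$ so that $(\omega_1\wedge e^4+\omega_2\wedge e^5)\wedge J_\alpha$ is self-dual. For orthonormal vectors $p,q\in\mathbb R^5$, set
\begin{equation}\label{famII}
\begin{gathered}
H^I=\frac1L\Big[\omega_1\wedge(p^Ie^4+q^Ie^5)+\omega_2\wedge(p^Ie^5-q^Ie^4)\Big],\qquad I=1,\dots,5,\\
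G=H^1+iH^2,\qquad F=\sum_{\alpha=1}^3H^{\alpha+2}\wedge J_\alpha .
\end{gathered}
\end{equation}
The $H^I$ are the five self-dual 3-forms of six-dimensional $(2,0)$ supergravity \cite{Romans}.

They are parallel and satisfy $H^I\cdot H^J=0$ and $H^I\wedge H^J=0$. Hence the Bianchi identities, the flux equations and (\ref{taueq}) hold. The right-hand side of (\ref{einstein}) reduces to $\frac12\sum_I\iota_MH^I\cdot\iota_NH^I$. This equals $-g_{ij}/L^2$ on $AdS_2$ and $g_{ab}/L^2$ on $S^2$. Its internal components are multiples of $|p|^2-|q|^2$ and $p\cdot q$, and so vanish. Thus (\ref{famII}) solves the field equations. The supersymmetry of both families is verified in Appendix A.3.

\section{Near-horizon geometry from supersymmetry}

We now show that supersymmetry and compactness force the structure described in the introduction. The manifold $M_6$ is closed except in Sec.~3.7.

\subsection{Reduced Killing spinor equations}

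The Killing spinor equations are
\begin{equation}\label{kse}
D_M\epsilon+\tfrac1{16}(\Gamma_M\slashed G+2\slashed G\Gamma_M)\epsilon^c+\tfrac i{16}\slashed F\Gamma_M\epsilon=0,
\qquad \slashed P\epsilon^c+\tfrac14\slashed G\epsilon=0.
\end{equation}
We take real gamma matrices and regard complex spinors as elements of the real Euclidean space $\mathbb S=\mathbb R^{32}\otimes\mathbb R^2$. Multiplication by $i$ is then antisymmetric and complex conjugation $c$ is symmetric. The spinor $\epsilon$ lies in a chiral subspace $S$ of dimension 32.

Split $\cG=\slashed G\,c$ and $\cF=i\slashed F$ into parts $\cG_r,\cF_r$ according to their 4d legs, and put $\Phi_r=2\cG_r+\cF_r$. Each $O_r\in\{\cG_r,\cF_r,\Phi_r\}$ obeys
\begin{equation}\label{signs}
O_r^T=\sigma_rO_r,\qquad O_r\Gamma_i=\sigma_r\Gamma_iO_r,\qquad O_r\Gamma_a=\sigma'_r\Gamma_aO_r,
\end{equation}
with the following signs (note that $\cG_3=0$):
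\begin{center}
\begin{tabular}{c|cccc}
$r$&0&1&2&3\\\hline
4d legs&none&$\omega_1$&$\omega_2$&$\omega_1\wedge\omega_2$\\
$(\sigma_r,\sigma_r')$&$(-,-)$&$(+,-)$&$(-,+)$&$(+,+)$
\end{tabular}
\end{center}
The flux terms in the gravitino equation along $i$, $a$ and $m$ are therefore $\Gamma_i\cA$, $\Gamma_a\cB$ and $\cC_m$, where
\begin{equation}\label{ABC}
\cA=\tfrac1{16}\sum_r(\cG_r+\sigma_r\Phi_r),\quad
\cB=\tfrac1{16}\sum_r(\cG_r+\sigma'_r\Phi_r),\quad
\cC_m=\tfrac1{16}\sum_r(\Gamma_m\cG_r+\Phi_r\Gamma_m).
\end{equation}

We need no ansatz for $\epsilon$. The algebra $\mathfrak g$ acts on the real space $\cK$ of Killing spinors by the spinorial Lie derivative. Fix a point $o\in AdS_2\times S^2$. A Killing spinor is determined by its value at one point $(o,y)$. The boost and the rotation fixing $o$ act on this value by $\frac12\Gamma_{01}$ and $\frac12\Gamma_{23}$, up to sign. Hence only the representation $({\bf2},{\bf2})$ occurs in $\cK\otimes\mathbb C$. This representation is quaternionic, so $\cK$ is a sum of copies of the real module
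\[
V=\mathbb R^2\otimes\mathbb H,\qquad \dim V=8,\qquad {\rm End}_{\mathfrak g}V=\mathbb H .
\]
Let $\frac12\rho_\mu$ represent on $V$ the unit translation at $o$ in the direction $\mu=0,\dots,3$. Then $\rho_1^2=1$ and $\rho_0^2=\rho_2^2=\rho_3^2=-1$. The two matrices belonging to the same factor anticommute, and $[\rho_i,\rho_a]=0$. Choose the inner product on $V$ in which $\rho_1$ is symmetric and the other three are antisymmetric.

Given a nonzero $\mathfrak g$-map $V\to\cK$, let $\psi(y):V\to S$ be evaluation at $(o,y)$. At $o$ the unwarped derivative $\widetilde\nabla_\mu$ acts by $\psi\mapsto\frac12\psi\rho_\mu$. Since $\nabla_i=e^{-A}\widetilde\nabla_i+\frac12\Gamma_i\ds A$, the $i$-component of (\ref{kse}) becomes $e^{-A}\Gamma^i\psi\rho_i+(\ds A+2\cA)\psi=0$, with no sum over $i$. The sphere works in the same way. So $\psi$ lies in
\begin{equation}\label{Edef}
\cE=\{\chi:V\to\mathbb S\ \text{ linear}\ :\ \Gamma^0\chi\rho_0=\Gamma^1\chi\rho_1,\ \ \Gamma^2\chi\rho_2=\Gamma^3\chi\rho_3\}.
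\end{equation}
We give $\cE$ the positive inner product $(\chi,\chi')=\Tr\chi^T\chi'$. The subspace $\cE_S$ of maps into $S$ has dimension 64. Define
\begin{equation}
X\chi=\Gamma^1\chi\rho_1,\qquad Y\chi=\Gamma^2\chi\rho_2,\qquad Z=YX .
\end{equation}
The operators $X$ and $Y$ represent the Dirac operators of $AdS_2$ and $S^2$. Directly from the definitions:
\begin{enumerate}
\item $X$ and $Z$ are symmetric, $Y$ is antisymmetric, and $X^2=Z^2=-Y^2=1$. The three anticommute, and $Y=-XZ$.
\item $X$ and $Y$ anticommute with $\Gamma_m$. Also $XO_r=\sigma_rO_rX$ and $YO_r=\sigma'_rO_rY$.
\item $Z$ commutes with $\Gamma_m,O_0,O_3$ and anticommutes with $\Gamma_{01},\Gamma_{23},O_1,O_2$.
\item Right composition with ${\rm End}_{\mathfrak g}V=\mathbb H$ commutes with all these operators.
\end{enumerate}
The equations (\ref{kse}) now read
\begin{align}
(e^{-A}X+\ds A+2\cA)\psi&=0,\label{k1}\\
(e^{-B}Y+\ds B+2\cB)\psi&=0,\label{k2}\\
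(D_m+\cC_m)\psi&=0,\label{k3}\\
(\slashed Pc+\tfrac14\slashed G)\psi&=0.\label{k4}
\end{align}
Conversely, the conditions in (\ref{Edef}) say that $\psi$ intertwines the stabilizer of $o$. A solution of (\ref{k1})--(\ref{k4}) therefore extends by symmetry to a $\mathfrak g$-map $V\to\cK$. If $\dim\cK=8n$, the solutions $\psi$ form a real space of dimension $4n$.

Write $\psi=\psi_++\psi_-$ with $Z\psi_\pm=\pm\psi_\pm$. The sum of (\ref{k1}) and (\ref{k2}) is
\begin{equation}\label{ksum}
X(\lambda_-\psi_++\lambda_+\psi_-)+\tfrac14(\cG_1+\cG_2)\psi
+\left[\ds(A+B)+\tfrac14(\cF_3-\cF_0-\cG_0)\right]\psi=0 .
\end{equation}
For the difference, define
\begin{equation}\label{Lambda}
T=2(\cA-\cB)=\tfrac14(\Phi_1-\Phi_2),\qquad \Lambda=XT:\ \cE_S\to\cE_S .
\end{equation}
Multiplying the difference by $X$ gives $(e^{-A}+e^{-B}Z+\Lambda+X\ds w)\psi=0$. The operator $\Lambda$ commutes with $Z$, while $X\ds w$ anticommutes with it. Hence
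\begin{equation}\label{kdiff}
(\Lambda+\lambda_\pm)\psi_\pm=-X\ds w\,\psi_\mp .
\end{equation}

\subsection{A bound on the radii from the Dirac equation}

Appendix A.2 shows that $\cC_m-\Gamma_m\cA$ and $Z(\cC_m-\Gamma_m\cB)$ are antisymmetric. So are $\Gamma_mX$, $ZY\Gamma_m=X\Gamma_m$, $\Gamma_{mn}$ and $Z\Gamma_{mn}$. Using first (\ref{k3}) and then (\ref{k1}) or (\ref{k2}), we find
\begin{align*}
\partial_m(\psi,\psi)&=-2(\psi,\Gamma_m\cA\psi)=\partial_mA\,(\psi,\psi),\\
\partial_m(\psi,Z\psi)&=-2(\psi,Z\Gamma_m\cB\psi)=\partial_mB\,(\psi,Z\psi).
\end{align*}
After a constant rescaling of $\psi$, there is thus a real constant $\gamma$ with
\begin{equation}\label{norms}
(\psi,\psi)=e^A,\qquad(\psi,Z\psi)=\gamma e^B,\qquad|\psi_\pm|^2=\tfrac12(e^A\pm\gamma e^B).
\end{equation}
In particular $e^A\ge|\gamma|e^B$. We will see that this constant is the $\gamma$ of statement (A).

Now contract (\ref{k3}) with $\Gamma^m$ and add one half of (\ref{k1}) and of (\ref{k2}). In this combination the fluxes $u,v,f$ cancel, by Eq.~(\ref{cancel}), and we obtain
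\begin{equation}\label{dirac}
\slashed D\psi+\tfrac12\left[e^{-A}X+e^{-B}Y+\ds(A+B)\right]\psi+\tfrac18(\Phi_0-\Phi_3)\psi=0 .
\end{equation}
Consider the vector field $W^m=(\psi,Y\Gamma^m\psi)$. Since $Y\Gamma^m$ is symmetric, $\nabla_mW^m=2(\psi,Y\slashed D\psi)$. For $r=0,3$ we have $(Y\Phi_r)^T=-\sigma_r\sigma_r'Y\Phi_r=-Y\Phi_r$, so the remaining fluxes drop out as well. This leaves
\[
\nabla_mW^m+W^m\partial_m(A+B)=e^{-B}(\psi,\psi)-e^{-A}(\psi,Z\psi),
\]
that is,
\begin{equation}\label{div}
\nabla_m\left(e^{A+B}W^m\right)=e^{2A}-\gamma e^{2B}.
\end{equation}
Integrating over $M_6$ and using $e^A\ge|\gamma|e^B$, we get
\begin{equation}\label{bound}
\gamma\int_{M_6}e^{2B}=\int_{M_6}e^{2A}\ \ge\ \gamma^2\int_{M_6}e^{2B}.
\end{equation}
Therefore $0<\gamma\le1$, and $\psi_+$ vanishes nowhere. If $\gamma=1$, then $A=B$ and $\psi_-=0$ everywhere.

\subsection{Warping factors from the maximum principle}

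By (\ref{signs}) the operator $\Lambda$ is symmetric. It commutes with $Z$, $\Gamma_{23}$ and $\mathbb H$. Each of its eigenspaces is thus the sum of two $\mathbb H$-modules, with $Z=\pm1$, which $\Gamma_{23}$ exchanges. So all multiplicities are divisible by 8. Since $\Lambda$ anticommutes with $\Gamma_{01}$, its spectrum is symmetric about zero. We may therefore list the eigenvalues as $\pm\mu_1,\dots,\pm\mu_4$, with $\mu_k\ge0$ and each entry counted eight times.

The trace formula (\ref{trace}) gives $\sum_k\mu_k^2=|u|^2+|v|^2+|f|^2$. The Einstein equation (\ref{Ediff}) then becomes
\begin{equation}\label{spectral}
2\Delta w=\sum_{k=1}^4\mu_k^2-\lambda_+^2-\lambda_-^2 .
\end{equation}

We claim that $w$ is constant. Let $y_0$ be any point where $w$ attains its maximum. By (\ref{norms}), $e^w\ge\gamma$ everywhere, with equality exactly where $\psi_-=0$. If $\psi_-(y_0)=0$, the maximum of $e^w$ is $\gamma$ and the claim follows.

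Otherwise the ratios $|\psi_\mp|/|\psi_\pm|$ are bounded by some constant $C$ near $y_0$, and (\ref{kdiff}) gives
\[
|(\Lambda+\lambda_\pm)\psi_\pm|\le C\,|dw|\,|\psi_\pm| .
\]
Because $\Lambda$ is symmetric, at each such point there are indices $k,l$ with
\[
|\mu_k-\lambda_+|\le C|dw|,\qquad\big|\mu_l-|\lambda_-|\big|\le C|dw| .
\]
We have $\lambda_+>|\lambda_-|$ and $dw(y_0)=0$. Hence $k\ne l$ throughout a smaller ball around $y_0$, and there (\ref{spectral}) implies
\begin{equation}
\Delta w\ge-C'|dw|
\end{equation}
for some constant $C'$. This has the form $\nabla^2w+b\cdot\partial w\ge0$ with $b$ bounded. By Hopf's strong maximum principle \cite[Theorem 3.5]{GT}, such a function is constant if it has an interior maximum. The set of maximum points of $w$ is therefore open as well as closed, which proves the claim.

The equality in (\ref{bound}) now yields
\begin{equation}\label{ratio}
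e^{2(A-B)}=\gamma\le1 .
\end{equation}
Equations (\ref{kdiff}) and (\ref{spectral}) reduce to
\begin{equation}\label{exact}
\Lambda\psi_\pm=-\lambda_\pm\psi_\pm,\qquad\sum_k\mu_k^2=\lambda_+^2+\lambda_-^2<2\lambda_+^2 .
\end{equation}
Exactly one $\mu_k$ equals $\lambda_+$. So the subspace on which $\Lambda=-\lambda_+$ and $Z=1$ has dimension 4. At any point, the map $\psi\mapsto\psi_+$ sends the $4n$-dimensional space of solutions into this subspace. It is injective by Sec.~3.2. Thus $n=1$, and there are exactly eight supercharges.

\subsection{Internal manifold and its torsion}

Assume now that $\gamma=1$, so that $A=B$, $\lambda_-=0$ and $\psi=\psi_+$. Each Killing spinor equation splits into its $Z=+1$ and $Z=-1$ parts. Write
\[
\omega_1\wedge u+\omega_2\wedge v=H^1+iH^2,\qquad H^I=\omega_1\wedge a^I+\omega_2\wedge b^I,
\]
with real 1-forms $a^I,b^I$. The $Z=-1$ parts of (\ref{k4}) and (\ref{ksum}) are
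\[
(\slashed H^1+i\slashed H^2)\psi=0,\qquad c\,(\slashed H^1-i\slashed H^2)\psi=0 .
\]
Hence $\slashed H\psi=0$ for every real linear combination $H=\omega_1\wedge a+\omega_2\wedge b$ of $H^1$ and $H^2$. Now
\[
\slashed H^{\,}\slashed H=|a|^2-|b|^2+2(a\cdot b)\,\Gamma^{0123},
\]
and $(\Gamma^{0123})^2=-1$. This operator has a kernel only if
\begin{equation}\label{ab}
|a|=|b|,\qquad a\cdot b=0 .
\end{equation}
It follows that $|u|=|v|$ and, by polarization, that $H^I\cdot H^J=0$.

The indefinite terms in (\ref{Esum}) now vanish, and that equation reads
\begin{equation}
2\Delta A=\tfrac14|\Gi|^2+\tfrac12|\Fi|^2 .
\end{equation}
Integrating against $e^{4A}$, as in \cite{MN}, gives $\Gi=\Fi=0$. Then $\Delta A=0$, so $e^A=L$ is constant.

Next, $G\cdot G=0$, so the real part of (\ref{taueq}) is $\nabla^2\phi=e^{2\phi}|dC_0|^2$. On a closed manifold this makes $C_0$ and $\phi$ constant. Finally, the $Z=+1$ part of (\ref{k3}) is
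\begin{equation}\label{parallel}
\nabla_m\psi=0 .
\end{equation}
The internal spinors are parallel for the Levi-Civita connection. Thus $M_6$ is Ricci-flat with holonomy contained in $SU(3)$, and all five torsion classes of the $SU(3)$ structures defined by these spinors vanish.

\subsection{Allowed flux configurations}

We continue with $\gamma=1$. By (\ref{exact}),
\begin{equation}\label{rank}
(\mu_1,\mu_2,\mu_3,\mu_4)=(2/L,0,0,0),\qquad{\rm rank}\,\Lambda=16 .
\end{equation}
This is a pointwise 10d counterpart of the $\mathcal N=8$ attractor condition that only one central charge survives at the horizon \cite{FK}.

The eigenspace of $\Lambda$ for $-2/L$ is $U=\psi\mathbb H\oplus\Gamma_{23}\psi\mathbb H$, and the eigenspace for $2/L$ is $\Gamma_{01}U$. So $\psi$ determines $\Lambda$, and $\Lambda$ is parallel by (\ref{parallel}). The linear map $(u,v,f)\mapsto\Lambda$ is injective by (\ref{trace}), so $u$, $v$ and $f$ are parallel too. On $S$ we have
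\begin{equation}\label{Texp}
2T=t_1\,c+t_2\,ic+t_3\,i,\qquad t_I=\Gamma^{01}\slashed a^I-\Gamma^{23}\slashed b^I\ \ (I=1,2),\qquad t_3=\Gamma^{01}\slashed f .
\end{equation}

\medskip\noindent
{\bf The case $G=0$.} Here $\Lambda^2=-\frac14\slashed f\slashed f$. Real 3-forms in six dimensions correspond to complex symmetric $4\times4$ matrices $s$, and $-\slashed f\slashed f$ acts on Weyl spinors as $ss^\dagger$. By (\ref{rank}) it has a quarter of the maximal rank, so $s=\eta\eta^T$ for some Weyl spinor $\eta$. This says that $f$ is a multiple of $\re\Omega$, where $\Omega$ is the holomorphic volume form defined by $\eta$. The normalization follows from $|f|^2=\mu_1^2=4/L^2$. Since $f$ is parallel, this is Family I.

\medskip\noindent
{\bf The case $G\neq0$.} By (\ref{ab}), one of $H^1,H^2$ is a nonzero multiple of $\omega_1\wedge e^4+\omega_2\wedge e^5$, with $e^4,e^5$ parallel and orthonormal. The condition that it annihilates $\psi$ is
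\begin{equation}
\kappa\psi=\psi,\qquad\kappa=-\Gamma^{012345},\qquad\kappa^2=1,\qquad\kappa^T=\kappa .
\end{equation}
On $S$ the operator $\kappa$ equals, up to sign, the chirality of the orthogonal 4-plane $N$. The holonomy fixes $e^4$, $e^5$ and a chiral spinor of $N$, so it lies in $SU(2)$. The 2-forms on $N$ that annihilate the $\kappa=-1$ part of $S$ are then spanned by a parallel hyperk\"ahler triple $J_\alpha$.

The operator $\kappa$ commutes with $\Gamma_{01}$, $\Gamma_{23}$ and $\mathbb H$, so it is the identity on the image $U\oplus\Gamma_{01}U$ of $\Lambda$. Hence $\kappa\Lambda=\Lambda\kappa=\Lambda$. Since $\kappa$ anticommutes with $X$, this gives $T\kappa=T=-\kappa T$ on $\cE_S$, and so on $S$ by (\ref{tr2}). The matrices $c,ic,i$ are linearly independent, and therefore
\begin{equation}\label{tk}
t_I\kappa=t_I=-\kappa t_I\quad\text{on }S,\qquad I=1,2,3 .
\end{equation}
We use (\ref{tk}) in two steps.

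First, $t_I$ anticommutes with $\kappa$, so each of its terms has an odd number of legs among $e^0,\dots,e^5$. Thus $a^I$ and $b^I$ lie in the span of $e^4,e^5$, and $f=e^4\wedge j+e^5\wedge j'$ with $j,j'$ 2-forms on $N$.

Second, $t_I$ vanishes on the $\kappa=-1$ part of $S$. There $\Gamma^{014}=\Gamma^{235}$ and $\Gamma^{015}=-\Gamma^{234}$. So if $La^I=p^Ie^4+q^Ie^5$, then $Lb^I=p^Ie^5-q^Ie^4$. For $t_3$ the condition is $\slashed j=-\Gamma^{45}\slashed j'$ on the same subspace. Conjugation by $\Gamma^{24}$ preserves this subspace and reverses the sign of the right-hand side only. Both sides therefore vanish, and $j,j'$ are combinations of the $J_\alpha$.

The fluxes thus have the form (\ref{famII}) for some constant vectors $p,q\in\mathbb R^5$. It remains to show that these are orthonormal. On the $\kappa=1$ part of $S$, the operators
\begin{equation}
\Sigma_1=c,\qquad\Sigma_2=ic,\qquad\Sigma_{\alpha+2}=\tfrac i2\slashed J_\alpha
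\end{equation}
are symmetric and obey $\{\Sigma_I,\Sigma_J\}=2\delta_{IJ}$. Writing $\Sigma_p=p^I\Sigma_I$, we have there
\begin{equation}\label{TII}
LT=\Gamma^{01}(\Gamma^4\Sigma_p+\Gamma^5\Sigma_q),\qquad L^2\Lambda^2=|p|^2+|q|^2+\Gamma^{45}[\Sigma_p,\Sigma_q].
\end{equation}
The last term is traceless and squares to $4|p\wedge q|^2$. So on the 32-dimensional $\kappa=1$ part of $\cE_S$, the eigenvalues of $L^2\Lambda^2$ are $|p|^2+|q|^2\pm2|p\wedge q|$, each 16 times. By (\ref{rank}) they must be 4 and 0. This holds exactly when $p$ and $q$ are orthonormal, and we have arrived at Family II. Together with Appendix A.3, this proves (B).

\subsection{Nonzero scalar curvature}

By (\ref{ratio}), the 4d metric is $e^{2A}[ds^2(AdS_2)+\gamma^{-1}ds^2(S^2)]$. The metric in brackets has scalar curvature
\begin{equation}
\widetilde R_4=-2(1-\gamma)\le0 .
\end{equation}
Negative values do occur. Examples are the type IIB duals of the solutions $AdS_2\times S^2\times S^2\times T^4$ and $AdS_2\times S^2\times S^3\times T^3$ \cite{BPS,Wulff}. We now show that they require internal flux.

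Suppose that $\Gi=\Fi=0$ at a critical point of $A$. Then $dB=0$ there as well, and the $Z=+1$ part of (\ref{ksum}) is $\lambda_+X\psi_-=-\frac14(\cG_1+\cG_2)\psi_-$. The operator norms of $\cG_1$ and $\cG_2$ are at most $\sqrt2|u|$ and $\sqrt2|v|$. Hence, using (\ref{exact}) in the last step,
\begin{equation}
\lambda_+|\psi_-|\le\tfrac12\left(|u|^2+|v|^2\right)^{1/2}|\psi_-|\le\tfrac1{\sqrt2}\,\lambda_+|\psi_-| .
\end{equation}
So $\psi_-=0$ at this point. Since $|\psi_-|^2=\frac12e^A(1-\sqrt\gamma)$, we conclude that $\gamma=1$. A critical point of $A$ always exists, so the proof of (A) is complete.

Some consequences of (A) and (B) deserve mention.
\begin{enumerate}
\item A compact Ricci-flat K\"ahler manifold is finitely covered by a product of a flat torus and simply connected factors of irreducible holonomy \cite{Beauville}. So a supersymmetric Bertotti--Robinson solution with 3-form flux has $M_6$ finitely covered by $T^2\times K3$ or $T^6$. It also has $b_1(M_6)\ge2$, because $e^4$ and $e^5$ are harmonic.
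\item In the configuration of \cite{LV} there is no internal flux, and the internal legs of $H_3$ and $F_3$ are all proportional to a single 1-form $d\alpha$. Supersymmetry would give $\gamma=1$, and then (\ref{ab}) would force $H_3=F_3=0$. This configuration is therefore not supersymmetric on a closed manifold, whatever the warping factors, dilaton or torsion.
\item If $F=0$ and $\Gi=0$, then $p$ and $q$ span the $(1,2)$-plane. Up to a rotation of $e^4,e^5$, the only solutions are
\begin{equation}\label{pure3}
G=\frac1L(\omega_1\mp i\omega_2)\wedge(e^4\pm ie^5).
\end{equation}
These are the solutions with only 3-form fluxes that were sought in \cite{LV}. Both $H_3$ and $F_3$ are necessarily present.
\end{enumerate}

\subsection{Collapsing spheres and the superalgebra}

A smooth compact horizon may contain points where $S^2$ shrinks to zero size. Then $M_6$ is compact with a boundary on which $e^B\to0$ while $A$ stays finite. The identities (\ref{norms}) and (\ref{div}) are local and still hold. Since $|W|\le(\psi,\psi)=e^A$, the vector $e^{A+B}W$ vanishes at the boundary, so (\ref{bound}) holds too. Thus $0<\gamma\le1$, where $\gamma$ is defined by (\ref{norms}). If $\gamma=1$, then $A=B$ and there can be no boundary.

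It remains to relate $\gamma$ to the superalgebra. The anticommutator of two supersymmetries is the Killing vector $K^M=\epsilon^T\Gamma^0\Gamma^M\epsilon'$. Suppose that $V$ and $\mathfrak g$ generate $\mathfrak{su}(1,1|2)$, with or without central charges. Central generators commute with $\mathfrak g$, so they are tangent to $M_6$.

The representations $({\bf3},{\bf1})$ and $({\bf1},{\bf3})$ each occur once in ${\rm Sym}^2V$. The $\mathfrak g$-part of the anticommutator is therefore fixed by two coefficients. The symmetric tensors $1$ and $\rho_0\rho_2$ lie in these two representations. Evaluated on them, the components $K^0$ and $K^2$ at $o$ are, up to fixed signs,
\[
(\psi,\psi)\qquad\text{and}\qquad\Tr(\psi^T\Gamma^2\Gamma^0\psi\rho_0\rho_2)=(\psi,Z\psi).
\]
The unit translations at $o$ have lengths $e^A$ and $e^B$. By (\ref{norms}), $\gamma$ is thus a universal multiple of the ratio of the two coefficients. In $\mathfrak{su}(1,1|2)$ the Jacobi identity fixes this ratio. Family I realizes this algebra and has $\gamma=1$ by (\ref{ratio}). Hence every realization has $\gamma=1$, which proves (C).

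\section{Conclusions and final comments}

We have determined all smooth supersymmetric compactifications of type IIB supergravity of the form (\ref{metric}) that give the Bertotti--Robinson geometry. Warping, a varying axio-dilaton, internal flux and torsion were all allowed at the outset, and all are excluded. NS-NS flux survives, but only on spaces covered by $T^2\times K3$ or $T^6$ and only in the combinations (\ref{famII}). For unequal radii we found that their ratio is still constant, that the sphere is the larger factor, and that there are exactly eight supercharges.

Statement (C) applies to every local class of type IIB solutions of the form (\ref{metric}) with $\mathfrak{su}(1,1|2)$ symmetry, such as those of \cite{CGK,LMP}. A member with nonconstant warping cannot be completed to a smooth compact solution with globally defined fields, whatever topology one attempts.

Our results concern two-derivative supergravity without localized sources or duality monodromies, and we have not imposed flux quantization. We have not classified the internal geometries with $\gamma<1$, for which (\ref{exact}) gives a starting point. It would also be interesting to extend the identity (\ref{div}) to brane and orientifold sources, where it may acquire boundary terms.

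\appendix
\section{Conventions and calculations}

\subsection{Conventions}

The signature is mostly plus. The gamma matrices are real, with $\Gamma_0$ antisymmetric and the others symmetric. For $p$-forms,
\[
\slashed\alpha=\tfrac1{p!}\alpha_{M_1\dots M_p}\Gamma^{M_1\dots M_p},\qquad
\alpha\cdot\beta=\tfrac1{p!}\alpha_{M_1\dots M_p}\beta^{M_1\dots M_p},\qquad|\alpha|^2=\alpha\cdot\bar\alpha .
\]
We have $P=\frac12d\phi+\frac i2e^\phi dC_0$ and $D_M\epsilon=(\nabla_M-\frac i2Q_M)\epsilon$ with $Q=-\frac12e^\phi dC_0$. The connection $D_m$ preserves the inner product and commutes with $X$ and $Y$.

A 5-form is self-dual exactly when its slash annihilates $S$. In particular $\cF_2=-\cF_1$ on $S$, which gives (\ref{Texp}). Equations (\ref{kse}) are Eqs.~(2.1) of \cite{GMSW}, rewritten with
\[
\Gamma_M{}^{PQR}G_{PQR}=3[\Gamma_M,\slashed G],\quad
\Gamma^{PQ}G_{MPQ}=\{\Gamma_M,\slashed G\},\quad
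\Gamma^{PQRS}F_{MPQRS}=12\{\Gamma_M,\slashed F\}.
\]

\subsection{Gamma algebra}

{\bf Signs.} Each term of $O_r$ is a product of three commuting factors. The first is $1$, $\Gamma^{01}$, $\Gamma^{23}$ or $\Gamma^{0123}$, with transposition signs $+,+,-,-$. The second is an internal gamma matrix of rank 1, 3 or 5, with signs $+,-,+$. The third is $c$ or $ic$ for $\cG$, with sign $+$, and $i$ for $\cF$, with sign $-$. This gives the first relation in (\ref{signs}). The other two follow by counting legs.

\medskip\noindent
{\bf Antisymmetry.} From (\ref{ABC}),
\[
\cC_m-\Gamma_m\cA=\tfrac1{16}\sum_r(\Phi_r\Gamma_m-\sigma_r\Gamma_m\Phi_r),\qquad
\cC_m-\Gamma_m\cB=\tfrac1{16}\sum_r(\Phi_r\Gamma_m-\sigma'_r\Gamma_m\Phi_r).
\]
Each summand of the first sum is antisymmetric because $\Phi_r^T=\sigma_r\Phi_r$. A summand of the second has transposition sign $-\sigma_r\sigma_r'$ and commutes with $Z$ up to the sign $\sigma_r\sigma'_r$. Its product with $Z$ is therefore antisymmetric.

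\medskip\noindent
{\bf The Dirac operator.} If $O_r$ has $k$ internal legs, with $k$ odd, then $\Gamma^mO_r\Gamma_m=(2k-6)O_r$. The coefficients of the flux terms are as follows.
\begin{center}
\begin{tabular}{c|rrrrrrr}
&$\cG_0$&$\cG_1$&$\cG_2$&$\cF_0$&$\cF_1$&$\cF_2$&$\cF_3$\\\hline
$16\,\cA$&$-1$&$3$&$-1$&$-1$&$1$&$-1$&$1$\\
$16\,\cB$&$-1$&$-1$&$3$&$-1$&$-1$&$1$&$1$\\
$16\,\Gamma^m\cC_m$&$6$&$-2$&$-2$&$4$&$0$&$0$&$-4$
\end{tabular}
\end{center}
Adding the rows gives
\begin{equation}\label{cancel}
\cA+\cB+\Gamma^m\cC_m=\tfrac18(\Phi_0-\Phi_3).
\end{equation}

\medskip\noindent
{\bf Traces.} The conditions in (\ref{Edef}) say that $\chi$ is fixed by the commuting involutions $\chi\mapsto\Gamma_{01}\chi\rho_0\rho_1$ and $\chi\mapsto\Gamma_{23}\chi\rho_2\rho_3$. The matrices $\rho_0\rho_1$, $\rho_2\rho_3$ and their product are traceless on $V$. So for any operator $O$ on $S$ that commutes with $\Gamma_{01}$ and $\Gamma_{23}$,
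\begin{equation}\label{tr2}
\Tr_{\cE_S}O=\tfrac14\dim V\,\Tr_SO=2\Tr_SO .
\end{equation}
Taking $O=1$ gives $\dim\cE_S=64$. Taking $O=R^TR$ shows that an operator $R$ commuting with $\Gamma_{01}$ and $\Gamma_{23}$ vanishes on $S$ if it vanishes on $\cE_S$.

Finally, $\Lambda^2=T^TT$. Distinct monomials in (\ref{Texp}) are trace-orthogonal on $S$. Indeed $c,ic,i$ are mutually orthogonal, and gamma matrices of rank 2, 4 and 6 are traceless on chiral spinors. Hence
\begin{equation}\label{trace}
16\sum_k\mu_k^2=\Tr_{\cE_S}\Lambda^2=2\Tr_ST^TT=16\left(|u|^2+|v|^2+|f|^2\right).
\end{equation}

\subsection{Supersymmetry of the examples}

For both families, the algebra of Sec.~3.5 shows that $\Lambda$ has the eigenvalue $-2/L$. The eigenspace consists of spinors built from $\eta$ and $\bar\eta$ in Family I, and of spinors with $\kappa=1$ in Family II. In both cases the holonomy acts trivially on it. Choose a parallel $\psi\neq0$ in this eigenspace with $Z\psi=\psi$. Then (\ref{kdiff}) holds. Equations (\ref{ksum}) and (\ref{k4}) hold as well, because either $G=0$ or every $\slashed H^I$ annihilates the spinors with $\kappa=1$. It remains to check that
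\[
16\,\cC_m\psi=(\Phi_1+\Phi_2)\Gamma_m\psi=0 .
\]

In Family I, the spinors $\gamma_m\eta$ and $\gamma_m\bar\eta$ are orthogonal to $\eta$ and $\bar\eta$. They are therefore annihilated by the slashes of $\Omega$ and $\bar\Omega$, as required.

In Family II, if $m$ lies along $N$, then $\Gamma_m\psi$ has $\kappa=1$ and is annihilated by every $\slashed H^I$. If $m=4$ or $5$, then $\Gamma_m\psi$ has $\kappa=-1$, and
\[
(\Phi_1+\Phi_2)\Gamma_m\psi=\frac4L\Gamma^{01}(\Gamma^4\Sigma_p+\Gamma^5\Sigma_q)\Gamma_m\psi
=\pm\frac4L\Gamma_m(\Gamma^{014}\Sigma_p-\Gamma^{015}\Sigma_q)\psi .
\]
By (\ref{TII}), $L\Lambda$ is the sum of the two symmetric involutions $X\Gamma^{014}\Sigma_p$ and $X\Gamma^{015}\Sigma_q$. Since $L\Lambda\psi=-2\psi$, each of them acts on $\psi$ as $-1$. The last expression therefore vanishes.

\begin{thebibliography}{99}
\bibitem{FKS} S.~Ferrara, R.~Kallosh and A.~Strominger, \emph{$N=2$ extremal black holes}, hep-th/9508072.
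\bibitem{OVV} H.~Ooguri, C.~Vafa and E.~Verlinde, \emph{Hartle-Hawking wave-function for flux compactifications}, hep-th/0502211.
\bibitem{LV} O.~Loaiza-Brito and L.~Vazquez-Mercado, \emph{Near-horizon geometry from flux compactification}, arXiv:1012.2338.
\bibitem{HMT} J.~P.~Hsu, A.~Maloney and A.~Tomasiello, \emph{Black hole attractors and pure spinors}, hep-th/0602142.
\bibitem{STWZ} D.~Sorokin, A.~Tseytlin, L.~Wulff and K.~Zarembo, \emph{Superstrings in $AdS_2\times S^2\times T^6$}, arXiv:1104.1793.
\bibitem{Wulff} L.~Wulff, \emph{Superisometries and integrability of superstrings}, arXiv:1402.3122.
\bibitem{HST} B.~Hoare, F.~K.~Seibold and A.~A.~Tseytlin, \emph{Integrable supersymmetric deformations of $AdS_3\times S^3\times T^4$}, arXiv:2206.12347.
\bibitem{BPS} H.~J.~Boonstra, B.~Peeters and K.~Skenderis, \emph{Brane intersections, anti-de Sitter spacetimes and dual superconformal theories}, hep-th/9803231.
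\bibitem{CGK} M.~Chiodaroli, M.~Gutperle and D.~Krym, \emph{Half-BPS solutions locally asymptotic to $AdS_3\times S^3$ and interface conformal field theories}, arXiv:0910.0466.
\bibitem{CDGG} M.~Chiodaroli, E.~D'Hoker, Y.~Guo and M.~Gutperle, \emph{Exact half-BPS string-junction solutions in six-dimensional supergravity}, arXiv:1107.1722.
\bibitem{LMP} A.~Legramandi, N.~T.~Macpherson and A.~Passias, \emph{G-structures for black hole near-horizon geometries}, arXiv:2309.01714.
\bibitem{MR} M.~Mosso Rojas and A.~Ramirez, \emph{Geometry and holography of $AdS_2\times S^2$: towards the field theory dual}, arXiv:2610.18344.
\bibitem{BGP} S.~W.~Beck, J.~B.~Gutowski and G.~Papadopoulos, \emph{Supersymmetry of AdS and flat IIB backgrounds}, arXiv:1410.3431.
\bibitem{GGP} U.~Gran, J.~Gutowski and G.~Papadopoulos, \emph{All superalgebras for warped $AdS_2$ and black hole near horizon geometries}, arXiv:1712.07889.
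\bibitem{MN} J.~Maldacena and C.~N\'u\~nez, \emph{Supergravity description of field theories on curved manifolds and a no go theorem}, hep-th/0007018.
\bibitem{LLM} H.~Lin, O.~Lunin and J.~Maldacena, \emph{Bubbling AdS space and 1/2 BPS geometries}, hep-th/0409174.
\bibitem{GMSW} J.~P.~Gauntlett, D.~Martelli, J.~Sparks and D.~Waldram, \emph{Supersymmetric $AdS_5$ solutions of type IIB supergravity}, hep-th/0510125.
\bibitem{Romans} L.~J.~Romans, \emph{Self-duality for interacting fields: covariant field equations for six-dimensional chiral supergravities}, Nucl.\ Phys.\ B {\bf276} (1986) 71.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{FK} S.~Ferrara and R.~Kallosh, \emph{Universality of supersymmetric attractors}, hep-th/9603090.
\bibitem{Beauville} A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J.\ Diff.\ Geom.\ {\bf18} (1983) 755.
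\end{thebibliography}

\end{document}
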